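\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\hR}{\widehat{\mathbb R}}

\title{Intersections of bubbles via conformal welding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
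Bubbles are the curves traced by the boundary values of Arnold's complex rotation number. N.~Goncharuk proved that the $0$-bubble of an analytic circle diffeomorphism can meet itself, and can meet any prescribed $p/q$-bubble.

We give a short proof that needs neither the Herman--Yoccoz theorem nor the theory of hyperbolic circle diffeomorphisms. We construct a very wide mirror-symmetric $0$-bubble, and both claims follow from the intermediate value theorem. The intersections can be made transverse.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Complex rotation numbers}
We identify a circle diffeomorphism with its lift, an analytic map $f\colon\bbR\to\bbR$ with $f'>0$ and $f(x+1)=f(x)+1$. Its rotation number is $\rot f=\lim f^{\circ n}(x)/n\in\bbR$. We write $\bbH=\bbH^+$ and $\bbH^-$ for the upper and lower half-planes, $\hC$ for the Riemann sphere, and $\hR=\bbR\cup\{\infty\}$.

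A \emph{gluing map} is an analytic embedding $\Phi\colon\bbR\to\bbH$ such that $\Phi(x+1)=\Phi(x)+1$. The curves $\bbR/\bbZ$ and $\Phi(\bbR)/\bbZ$ bound a cylinder in $\bbC/\bbZ$. Gluing its ends by $\Phi$ gives a complex torus $E(\Phi)$. This torus carries exactly one holomorphic $1$-form with period $1$ along $\bbR/\bbZ$. A primitive $H$ of the form is holomorphic near the closed strip between $\bbR$ and $\Phi(\bbR)$, and
\begin{equation}\label{eq-H}
H(z+1)=H(z)+1,\qquad H(\Phi(x))=H(x)+\tau
\end{equation}
for some $\tau=\tau(\Phi)\in\bbH$. Conversely, if a holomorphic function $H$ satisfies \eqref{eq-H} with some constant $\tau$, then $dH$ is this form and $\tau=\tau(\Phi)$. Modulo $1$, the number $\tau(\Phi)$ depends only on the torus and the homotopy class of the loop $\bbR/\bbZ$ in it.

For $\omega\in\bbH$, the map $f+\omega$ is a gluing map, and $\tau(f+\omega)$ is its \emph{complex rotation number}, introduced by V.~Arnold \cite[Sec.~27]{Arn}. It is holomorphic in $\omega$ because of the following standard fact.

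\begin{theorem}[see {\cite[Ch.~2, Proposition 2]{Ris}}]\label{th-hol}
Let $\Phi_\lambda$ be gluing maps, where $\lambda$ ranges over a domain $\Lambda\subset\bbC$. If $\Phi_\lambda(z)$ is holomorphic in $(\lambda,z)$ near $\Lambda\times\bbR$, then $\tau(\Phi_\lambda)$ is holomorphic in $\lambda$.
\end{theorem}

This is a direct consequence of the Ahlfors--Bers theorem \cite{AB}. Indeed, let $\chi$ be a periodic cut-off function equal to $1$ near $\Phi_{\lambda_0}(\bbR)$. For $\lambda$ near $\lambda_0$, the map $\id+\chi\cdot(\Phi_\lambda\circ\Phi_{\lambda_0}^{-1}-\id)$ induces a diffeomorphism $E(\Phi_{\lambda_0})\to E(\Phi_\lambda)$ whose Beltrami coefficient is holomorphic in $\lambda$.

\subsection{Boundary values and bubbles}
X.~Buff and N.~Goncharuk \cite{BG} proved that $\omega\mapsto\tau(f+\omega)$ extends continuously to $\bbH\cup\bbR$. We keep the letter $\tau$ for the extension.

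\begin{definition*}
The \emph{$p/q$-bubble} of $f$ is the curve $\omega\mapsto\tau(f+\omega)\bmod 1$, where $\omega$ runs over the points of $\bbR/\bbZ$ with $\rot(f+\omega)\equiv p/q\pmod 1$. It is \emph{self-intersecting} if it takes the same non-real value at two different parameters.
\end{definition*}

The extension theorem is needed only to state this definition. On the intervals that we use, the extension comes out of our proof.

\subsection{Earlier results and Main Theorem}
The next question was raised in \cite{BG}.

\begin{question}
Can a bubble meet another bubble, or itself?
\end{question}

The size estimate of \cite{BG} shows that different bubbles are disjoint when $f$ is $C^2$-close to a rotation; see \cite{G18b,GG} for later results on sizes and scaling. In general, the answer is Yes.

\begin{maintheorem}[N.~Goncharuk \cite{G18}]
\leavevmode
\begin{enumerate}
\item Some analytic circle diffeomorphism has a self-intersecting $0$-bubble.
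\item For every rational $p/q$, some analytic circle diffeomorphism has a $0$-bubble that meets its $p/q$-bubble.
\end{enumerate}
\end{maintheorem}

The proof in \cite{G18}, the only complete one known to us, has three ingredients. Buff's description of $\tau$ for hyperbolic diffeomorphisms \cite{G12,BG} gives invariance under analytic conjugacies. The analytic classification of such diffeomorphisms realizes any prescribed value of $\tau$. Finally, the Herman--Yoccoz linearization theorem places conjugates of two given maps in one family $f+\omega$. That paper also sketches a second argument for Part 1, based on computer pictures.

\begin{question}
Can one avoid these three ingredients?
\end{question}

We show that one can. Besides Theorem~\ref{th-hol}, which is already needed to see that $\tau$ is holomorphic, our tools are the Riemann mapping theorem and the Schwarz lemma. One diffeomorphism serves all fractions with a given denominator. In Appendix~\ref{sec-transv} we also make the intersections transverse, which the theorem in \cite{G18} does not assert.

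Several ideas are borrowed. Continuing $\tau$ across the real axis by moving the gluing curve off the circle is due to E.~Risler and X.~Buff, see \cite{Ris,G12}. The reflection rule in Lemma~\ref{lem-sym} is noted in \cite{BG}. Conformal welding appears in the appendix of \cite{BG}, in a different limit, $\Im\omega\to+\infty$. The degeneration in Section~\ref{sec-shape} is an instance of the classical plumbing construction, see \cite[Ch.~III]{Fay}; we prove the asymptotics that we need.

\section{Main Lemmas}

The first lemma lists the symmetries of $\tau$.

\begin{lemma}\label{lem-sym}
Let $g$ be a circle diffeomorphism, $\omega\in\bbR$, and let $p$ and $q\ge1$ be integers.
\begin{enumerate}
\item[(a)] $\tau(g+\omega+p)=\tau(g+\omega)+p$.
\item[(b)] If $g$ is odd, then $\tau(g-\omega)=-\overline{\tau(g+\omega)}$.
\item[(c)] If $f(x)=g(qx)/q$, then $\tau(f+\omega/q)=\tau(g+\omega)/q$.
\end{enumerate}
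\end{lemma}

So the $0$-bubble of an odd diffeomorphism is symmetric about the imaginary axis. The second lemma says that one half of such a bubble can go to the left of this axis, and then arbitrarily far to the right.

\begin{lemma}\label{lem-wide}
For every $N>0$, there are an odd circle diffeomorphism $g$ and numbers $0<\omega_1<\omega_2<1/2$ such that $\rot(g+\omega)=0$ and $\tau(g+\omega)\in\bbH$ for all $\omega\in[-\omega_2,\omega_2]$, and
\[
\Re\tau(g+\omega_1)<0,\qquad \Re\tau(g+\omega_2)>N.
\]
\end{lemma}

\section{Proof of the Main Theorem modulo Lemmas \ref{lem-sym} and \ref{lem-wide}}\label{sec-main}

Only $p/q$ modulo $1$ matters, so let $0\le p<q$. Take $g$ from Lemma~\ref{lem-wide} with $N=q$. By the intermediate value theorem, $\Re\tau(g+\omega)=p/2$ for some $\omega\in(\omega_1,\omega_2)$. Lemma~\ref{lem-sym}(a,b) gives
\begin{equation}\label{eq-meet}
\tau(g+p-\omega)=p-\overline{\tau(g+\omega)}=\tau(g+\omega)\in\bbH.
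\end{equation}

\subsection{Part 1}
Let $p=0$. The parameters $\omega$ and $-\omega$ are distinct modulo $1$, and $\rot(g\pm\omega)=0$. By \eqref{eq-meet}, the $0$-bubble of $g$ is self-intersecting.

\subsection{Part 2}
Put $f(x)=g(qx)/q$. By \eqref{eq-meet} and Lemma~\ref{lem-sym}(c),
\[
\tau\Bigl(f+\frac{\omega}{q}\Bigr)=\tau\Bigl(f+\frac{p-\omega}{q}\Bigr).
\]
Multiplication by $q$ conjugates these two maps of the line to $g+\omega$ and $g+p-\omega$, whose rotation numbers are $0$ and $p$. So their own rotation numbers are $0$ and $p/q$, and the common value lies on both bubbles of $f$. \qed

\section{Proof of Lemma \ref{lem-sym}}

Let $\omega\in\bbH$, and let $H$ and $\tau$ satisfy \eqref{eq-H} for $g+\omega$. Then the functions
\[
H(z),\qquad -\overline{H(-\bar z)},\qquad H(qz)/q
\]
satisfy \eqref{eq-H} for $g+\omega+p$, for $g-\bar\omega$ (if $g$ is odd), and for $f+\omega/q$. The respective constants are $\tau+p$, $-\bar\tau$ and $\tau/q$. Now let $\omega$ tend to the real axis. \qed

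\section{Bubbles constructed from a Jordan curve}\label{sec-shape}

\subsection{The construction}
Let $\Gamma\subset\hC$ be an oriented regular analytic Jordan curve through $0$ and $\infty$. Let $h_+$ and $h_-$ map $\bbH^+$ and $\bbH^-$ conformally onto the domains to the left and to the right of $\Gamma$. By the reflection principle, they extend univalently to neighborhoods of the closed half-planes in $\hC$. We choose them so that both fix $0$ and $\infty$.

The \emph{welding map} $h_-^{-1}\circ h_+$ is an analytic orientation-preserving diffeomorphism of $\hR$. Compose it with a strong contraction, and identify $\bbR/\bbZ$ with $\hR$ by $x\mapsto\tan\pi x$. For $\eps>0$, this defines a circle diffeomorphism $g_\eps$:
\begin{equation}\label{eq-g}
\tan\pi g_\eps(x)=\eps^2\,h_-^{-1}\bigl(h_+(\tan\pi x)\bigr),\qquad g_\eps(0)=0.
\end{equation}
Put $A(z)=h_+(\tan\pi z)$. On $(-\frac12,\frac12)$, this is a regular parametrization of $\Gamma\setminus\{\infty\}$.

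\begin{proposition}\label{prop-shape}
Let $0<b<1/2$. For small $\eps$, we have $\tau(g_\eps+\omega)\in\bbH$ for all $\omega\in(-b,b)$. Uniformly on this interval,
\begin{equation}\label{eq-shape}
\tau(g_\eps+\omega)-\tau(g_\eps)\longrightarrow\frac1{2\pi i}\log\frac{A'(\omega)}{A'(0)}\qquad(\eps\to0),
\end{equation}
where the logarithm is continuous and vanishes at $\omega=0$.
\end{proposition}

Thus the real part of $\tau$ counts the turns of the tangent to $\Gamma$.

\subsection{Proof of Proposition \ref{prop-shape}}
In the chart $\zeta=A(z)$, the torus $E(g_\eps+\omega)$ is glued along $\Gamma$. We will glue it along a large round circle instead, where the gluing is almost linear.

Let $U=\{|\Re\omega|<b,\ |\Im\omega|<d\}$, with $d>0$ so small that $A$ is holomorphic and $A'\ne0$ near $\overline U$. Let $R_\omega$ be the M\"obius map with $R_\omega(\tan\pi z)=\tan\pi(z+\omega)$, and put $B_\omega=h_+\circ R_\omega$. By \eqref{eq-g}, the chart $A$ turns $g_\eps+\omega$ into
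\[
F_\omega(\zeta)=B_\omega\bigl(\eps^2h_-^{-1}(\zeta)\bigr).
\]
Below, $\eps$ is small and all estimates are uniform in $\omega\in U$.

\medskip
\textbf{Step 1. The map $F_\omega$ is almost linear on a large circle.}
For some $\kappa\ne0$, we have $h_-^{-1}(\zeta)=\kappa\zeta+O(1)$ at infinity. Near $u=0$,
\[
B_\omega(u)=A\bigl(\omega+\tfrac1\pi\arctan u\bigr)=A(\omega)+\tfrac1\pi A'(\omega)\,u\,(1+O(u)).
\]
Near the circle $C=\{|\zeta-A(\omega)|=1/\eps\}$, introduce the coordinate $\xi\in\bbC/\bbZ$ by $\zeta=A(\omega)+\eps^{-1}e^{2\pi i\xi}$. For $|\Im\xi|<1$, the two expansions give
\[
F_\omega(\zeta)-A(\omega)=\frac{\kappa\eps^2A'(\omega)}{\pi}\,\bigl(\zeta-A(\omega)\bigr)\,(1+O(\eps)).
\]
So in the coordinate $\xi$, the map $F_\omega$ becomes
\[
\Phi_\omega(\xi)=\xi+\sigma(\omega)+r_\omega(\xi),\qquad
\sigma(\omega)=\frac1{2\pi i}\log\frac{\kappa\eps^2A'(\omega)}{\pi}.
\]
Here we fix a branch of $\sigma$ on $U$, and $\Im\sigma=\frac1\pi\log\frac1\eps+O(1)$. The function $r_\omega(\xi)$ is holomorphic on $U\times\{|\Im\xi|<1\}$, is $1$-periodic in $\xi$, and satisfies $|r_\omega|\le\eta$, where $\eta=\mathrm{const}\cdot\eps$.

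\medskip
\textbf{Step 2. The number $\tau(\Phi_\omega)$ is close to $\sigma(\omega)$.}
By the Cauchy estimate, $|r'_\omega|\le\eta$ on $\bbR$. Hence $x\mapsto x+\sigma+\lambda r_\omega(x)$ is a gluing map for every complex $\lambda$ with $|\lambda|<1/\eta$: its derivative has positive real part, and its imaginary part exceeds $\Im\sigma-1>0$. By Theorem~\ref{th-hol}, its number $\tau$ is a holomorphic function of $\lambda$ with values in $\bbH$. This function equals $\sigma$ at $\lambda=0$ and $\tau(\Phi_\omega)$ at $\lambda=1$. The Schwarz lemma gives
\[
|\tau(\Phi_\omega)-\sigma|\le\eta\,|\tau(\Phi_\omega)-\bar\sigma|
\le\eta\,|\tau(\Phi_\omega)-\sigma|+2\eta\Im\sigma.
\]
Therefore
\begin{equation}\label{eq-est}
\tau(\Phi_\omega)=\sigma(\omega)+O\bigl(\eps\log\tfrac1\eps\bigr),\qquad\omega\in U.
\end{equation}

\medskip
\textbf{Step 3. The curves $\Gamma$ and $C$ produce the same torus.}
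Fix $\omega_0\in U\cap\bbH$. The map $R_{\omega_0}$ sends $\bbH^+\cup\hR$ into $\bbH^+$, so the compact sets $h_-(\bbH^-\cup\hR)$ and $B_{\omega_0}(\bbH^+\cup\hR)$ are disjoint. Hence there is a large closed round disc $K\subset\bbH^+$, independent of $\eps$, with the following property. For all $\omega$ near $\omega_0$, the map $h_-$ is univalent outside $K$, the map $B_\omega$ is univalent outside $-K$, and the images
\[
X=h_-(\hC\setminus K),\qquad Y=B_\omega\bigl(\hC\setminus(-K)\bigr)
\]
are disjoint. In this step we consider only such $\omega$. Put
\[
X_0=h_-(-\eps^{-2}K)\subset X,\qquad Y_0=B_\omega(\eps^2K)\subset Y.
\]
Then $F_\omega$ maps the annulus $X\setminus X_0$ biholomorphically onto $Y\setminus Y_0$, and sends the end at $X_0$ to the end at $\partial Y$. Let $T$ be the surface obtained from $\hC\setminus(X_0\cup Y_0)$ by identifying these two annuli via $F_\omega$.

Take any analytic Jordan curve $L$ that goes around the annulus $X\setminus X_0$. The region between $X_0$ and $L$ is identified with the region between $\partial Y$ and $F_\omega(L)$. The region between $F_\omega(L)$ and $Y_0$ is identified with the region between $L$ and $\partial X$. So, whichever $L$ we take, $T$ is the torus obtained from the annulus between $L$ and $F_\omega(L)$ by gluing its ends via $F_\omega$.

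The choice $L=\Gamma$ gives $E(g_\eps+\omega)$, written in the chart $A$. We may also choose $L=C$. Indeed, $\hC\setminus X$ is a bounded set independent of $\eps$, while $|\zeta|\ge\mathrm{const}\cdot\eps^{-2}$ on $X_0$; thus $C$ separates these two sets. This choice gives $E(\Phi_\omega)$. The loops $\Gamma$ and $C$ are homotopic in $X\setminus X_0$, because both have $X_0$ on their right. Consequently,
\[
\tau(g_\eps+\omega)-\tau(\Phi_\omega)\in\bbZ\qquad\text{for $\omega$ near $\omega_0$.}
\]

\medskip
\textbf{Step 4. Conclusion.}
By Theorem~\ref{th-hol}, $\tau(\Phi_\omega)$ is holomorphic in $U$ and $\tau(g_\eps+\omega)$ is holomorphic in $\bbH$. So their difference is a constant integer on $U\cap\bbH$, and by continuity on $(-b,b)$. Both claims now follow from \eqref{eq-est}. \qed

\section{Circle diffeomorphisms with wide bubbles}\label{sec-wide}

In this section we prove Lemma~\ref{lem-wide}, by applying Proposition~\ref{prop-shape} to a symmetric spiralling curve.

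\subsection{The curve}
Fix $\Theta>2\pi N$. In the coordinate $w=(1-\zeta)/(1+\zeta)$, consider the twist
\[
w\mapsto w\,e^{i\Theta\rho^2},\qquad \rho=\frac{1-|w|^2}{1+|w|^2}.
\]
It is a real-analytic diffeomorphism of the sphere; its inverse is the twist with $-\Theta$. It fixes $\zeta=0,1,\infty$. It commutes with the reflection $s(\zeta)=-\bar\zeta$, which reads $w\mapsto1/\bar w$. Let $\gamma\colon\hR\to\hC$ be its restriction to the real line of the $\zeta$-plane:
\[
\frac{1-\gamma(t)}{1+\gamma(t)}=\frac{1-t}{1+t}\,\exp\frac{4i\Theta t^2}{(1+t^2)^2}.
\]
Then $\Gamma=\gamma(\hR)$ is a regular analytic Jordan curve through $0$ and $\infty$, and
\[
\gamma(-t)=s(\gamma(t)),\qquad \gamma(t)=t-2i\Theta t^2+O(t^3),\qquad \gamma'(1)=e^{i\Theta}.
\]
Let $\theta(t)$ be the continuous branch of $\arg\gamma'(t)$ with $\theta(0)=0$. The expansion at $0$ shows that $\theta(t_1)<0$ for some $t_1\in(0,1)$. Moreover, $\theta(1)=\Theta$. Indeed, $\theta(1)-\Theta$ lies in $2\pi\bbZ$, depends continuously on $\Theta\in\bbR$, and vanishes for $\Theta=0$.

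\subsection{Proof of Lemma \ref{lem-wide}}
Construct $h_\pm$, $A$ and $g_\eps$ from this curve. The reflection $s$ reverses the orientations of both $\Gamma$ and $\hC$, so it preserves each side of $\Gamma$. Hence $s\circ h_\pm\circ s$ are Riemann maps onto the same domains as $h_\pm$, and they also fix $0$ and $\infty$. So they have the form $h_\pm(\mu_\pm u)$ with $\mu_\pm>0$. Comparing the absolute values of the derivatives at $0$, we get $\mu_\pm=1$. Thus $h_\pm$ commute with $s$, and $g_\eps$ is odd. In particular, $\Re\tau(g_\eps)=0$ by Lemma~\ref{lem-sym}(b).

Define $0<\omega_1<\omega_2<1/2$ by $A(\omega_1)=\gamma(t_1)$ and $A(\omega_2)=\gamma(1)$, and fix $b\in(\omega_2,1/2)$. The maps $A$ and $\gamma$ parametrize the same oriented curve, so the real part of \eqref{eq-shape} gives
\[
\Re\tau(g_\eps+\omega_1)\to\frac{\theta(t_1)}{2\pi}<0,\qquad
\Re\tau(g_\eps+\omega_2)\to\frac{\Theta}{2\pi}>N.
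\]
By \eqref{eq-g}, $g_\eps\to0$ uniformly on $[-b,b]$. So for small $\eps$ and all $\omega\in[-\omega_2,\omega_2]$, the map $g_\eps+\omega$ sends $[-b,b]$ into itself, and $\rot(g_\eps+\omega)=0$. Also, $\tau(g_\eps+\omega)\in\bbH$ by Proposition~\ref{prop-shape}. Thus $g=g_\eps$ has the required properties for small $\eps$. \qed

\medskip
The Main Theorem is now proved.

\appendix

\section{Transversality}\label{sec-transv}

\begin{proposition}
In both parts of the Main Theorem, the two arcs can be made to cross transversely.
\end{proposition}

\begin{proof}
Let $v=\frac{d}{d\omega}\tau(g+\omega)$ at the parameter chosen in Section~\ref{sec-main}. By Lemma~\ref{lem-sym}, the two arcs have velocities $v$ and $\bar v$ at their common point. So we need $\Re v\ne0$ and $\Im v\ne0$.

Estimate \eqref{eq-est} holds in a complex domain, so \eqref{eq-shape} may be differentiated on $[\omega_1,\omega_2]$. As $\eps\to0$, the chosen parameters can accumulate only at points of this segment where $\arg A'\in\pi\bbZ$. It therefore suffices to arrange that $\arg A'$ and $\log|A'|$ have non-zero derivatives at all such points. We do this in two steps.

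First, replace $\gamma$ by $\gamma+ick$, where $k(t)=t^2/(1+t^2)$ and $c$ is a small real number. This is an analytic $C^1$-small perturbation of the embedding $\hR\to\hC$. It keeps the symmetry, the points $0$ and $\infty$, the equality $\gamma'(0)=1$, and the inequalities $\theta(t_1)<0$, $\theta(1)>2\pi N$. So the proof of Lemma~\ref{lem-wide} still applies. Since $k'>0$ on $(0,\infty)$, Sard's theorem lets us take for $c$ a regular value of $-\Im\gamma'/k'$ on this ray. Then all positive zeros of $\Im\gamma'+ck'$ are simple. For the new curve, this means that $\theta'(t)\ne0$ whenever $t>0$ and $\theta(t)\in\pi\bbZ$. In particular, there are finitely many such $t$ in $[t_1,1]$. Write the corresponding points of $\Gamma$ as $h_+(u_j)$, with $u_j>0$.

Second, replace $h_+(u)$ by $h_+(\mu u)$ with $\mu>0$. This changes $A$, $\omega_1$ and $\omega_2$, but not $\Gamma$. With $u=\mu\tan\pi\omega$, we now have $A'(\omega)=\pi h_+'(u)(\mu^2+u^2)/\mu$, and so
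\[
\frac{d}{du}\log|A'|=\frac{d}{du}\log|h_+'(u)|+\frac{2u}{\mu^2+u^2}.
\]
At each $u_j$, the right-hand side vanishes for at most one value of $\mu$. Any $\mu$ outside this finite set of values works.
\end{proof}

\end{document}
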